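\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Loewner PDE without reflexivity]
{Loewner PDE in infinite dimensions without reflexivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 32H02; Secondary 30C80, 32K05, 46G20}

\begin{abstract}
We give a short proof of the theorem of Graham, Hamada, Kohr and Kohr on the
existence, uniqueness and biholomorphicity of the solution of the Loewner PDE
with $Df(0,t)=e^{tA}$, $k_+(A)<2m(A)$, on the unit ball of a separable
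reflexive complex Banach space. One application of Taylor's formula shows that
the integrated PDE is equivalent to the subordination relation. Existence
follows from one implication and uniqueness from the other. Reflexivity is not
needed. Separability serves only to make the exceptional set of times
independent of the point, and an example shows that for this purpose it cannot
be omitted.
\end{abstract}

\keywords{Complex Banach space, Herglotz vector field, Loewner chain, Loewner PDE}

\maketitle

\section{Introduction}

Several facts on which Loewner theory in $\C^n$ relies fail in infinite
dimensions. A univalent mapping need not be biholomorphic, as the shift on
$\ell^2$ shows (cf.\ \cite{Su77}). A holomorphic mapping on the unit ball may
be unbounded on a smaller ball. A Lipschitz curve, such as
$t\mapsto\chi_{[0,t]}$ in $L^1[0,1]$, may be nowhere differentiable. The last
phenomenon does not occur in reflexive spaces, and much of the infinite
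dimensional theory has been developed in that setting.

The Loewner PDE
\begin{equation}\label{PDE}
\frac{\partial f}{\partial t}(z,t)=Df(z,t)h(z,t)
\end{equation}
goes back, in the unit disc, to Loewner \cite{Lo}, Kufarev \cite{Ku} and
Pommerenke \cite{Pom}. On the unit ball of $\C^n$ it was studied by Pfaltzgraff
\cite{Pf74} and by Graham, Hamada and Kohr \cite{GHK02}. For the normalization
$Df(0,t)=e^{tA}$ see \cite{DGHK}, \cite{GHKK08}, \cite{Vo}, and for complete
hyperbolic manifolds see \cite{ABHK}. The study in Banach spaces was begun by
Poreda \cite{Po89} and continued, for reflexive spaces, in \cite{GHKK13},
\cite{HK04}. Hamada and Kohr \cite{HK23} solved \eqref{PDE} in separable
reflexive spaces when $Df(0,t)$ is a multiple of the identity. The main theorem
of Graham, Hamada, Kohr and Kohr \cite{GHKK23} treats the normalization
$e^{tA}$. We state it in the terminology of Section \ref{prelim}.

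\begin{theorem}[{\cite[Proposition 4.5 and Theorems 4.6, 5.3, 5.4]{GHKK23}}]
\label{main}
Let $\B$ be the unit ball of a separable reflexive complex Banach space $X$.
Suppose that $A\in L(X)$ satisfies $k_+(A)<2m(A)$, and that $h$ is a Herglotz
vector field with $Dh(0,t)=A$ for $t\ge0$.
\begin{enumerate}
\item[(i)] For $z\in\B$ and $s\ge0$, the problem
\begin{equation}\label{ODE}
\frac{\partial v}{\partial t}=-h(v,t)\quad\text{for a.e. }t\ge s,
\qquad v(z,s,s)=z,
\end{equation}
has a unique Lipschitz solution $v(z,s,t)$, and $v(\cdot,s,t)$ is a
biholomorphic Schwarz mapping. The limit
\begin{equation}\label{limit}
f(z,s)=\lim_{t\to\infty}e^{tA}v(z,s,t)
\end{equation}
exists uniformly on $\B_r$ for every $r<1$. It is an $A$-normalized
biholomorphic subordination chain with transition mappings $v(\cdot,s,t)$, the
mapping $e^{-tA}f(z,t)$ is bounded on each $\B_r\times[0,\infty)$, and
$\bigcup_{t\ge0}f(\B,t)=X$.
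\item[(ii)] $f$ is a standard solution of \eqref{PDE}, and the exceptional set
in \eqref{ODE} can be chosen independently of $z$.
\item[(iii)] If $g$ is a standard solution of \eqref{PDE} with
$Dg(0,t)=e^{tA}$, and $e^{-tA}g(z,t)$ is bounded on $\B_\rho\times[0,\infty)$
for some $\rho\in(0,1)$, then $g=f$.
\end{enumerate}
\end{theorem}

In \cite{GHKK23}, part (iii) carries a further hypothesis of uniform absolute
continuity in $t$, which we shall not need. The theorem settles the separable
case of the following conjecture.

\begin{conjecture}[{\cite[Conjecture 5.1]{GHKK13}}]\label{conj}
In every reflexive space, and for $A$ and $h$ as above, the chain \eqref{limit}
consists of biholomorphic mappings and is a standard solution of \eqref{PDE}.
\end{conjecture}

The proof in \cite{GHKK23} starts from the results of \cite{GHKK13} on
\eqref{ODE} and \eqref{limit}. To obtain (ii), it establishes Lipschitz
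estimates for arbitrary families of transition mappings. Reflexivity and a
vector-valued Vitali theorem then give a differentiation theorem for arbitrary
subordination chains, as in \cite{HK23}. The exceptional set in \eqref{ODE} is
treated separately, by means of countably many linear functionals. Finally
$\partial f/\partial t$ is identified by the chain rule and the identity
theorem. Part (iii) has its own argument, which follows \cite{GHKK13}.

In this paper we replace these steps by one observation. Write
$g_t=g(\cdot,t)$ and $v_{s,t}=v(\cdot,s,t)$. For a bounded holomorphic family
$g_t$, the relations
\[
g_s=g_t\circ v_{s,t}
\qquad\text{and}\qquad
g_t(z)-g_s(z)=\int_s^tDg_\tau(z)h(z,\tau)\,d\tau
\]
agree up to $O((t-s)^2)$, and this forces them to be equivalent (Proposition
\ref{equivalence}). Thus $f(z,\cdot)$ is obtained directly as an indefinite
integral, and we never have to ask whether an arbitrary Lipschitz curve in $X$
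has a derivative. We prove (i) and (iii) in every complex Banach space
(Proposition \ref{flow} and Theorems \ref{existence}, \ref{uniqueness}), and
(ii) in every separable one (Theorem \ref{standard}). So \emph{Theorem
\ref{main} holds with the word ``reflexive'' deleted}. In particular the first
assertion of Conjecture \ref{conj} is always true. The second fails in a
nonseparable Hilbert space (Example \ref{example}).

The constructions of $v$ and $f$ are the classical ones of \cite{Pf74},
\cite{Po89}, \cite{GHKK08}, \cite{GHKK13}, and we give them in full. The idea
of proving biholomorphicity by factoring through short time steps and a small
ball is taken from \cite[Proposition 3.1 and Theorem 4.2]{GHKK23}. The
equivalence of the PDE with the subordination relation is known in finite
dimensions (see \cite{ABHK}, \cite{CMG}), and Jekel \cite{Je} used a
distributional form of the Loewner equation in an operator-valued setting. Our
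contribution is the short proof of this equivalence in an arbitrary Banach
space, and its use in place of the differentiation theory. Apart from textbook
material, the only result we quote without proof is an inequality of Harris for
polynomials (Lemma \ref{harris}), on which the earlier proofs also rest.

\section{Preliminaries}\label{prelim}

Let $X\ne\{0\}$ be a complex Banach space, $L(X)$ the algebra of bounded
operators on $X$, $\B_r=\{z\in X:\|z\|<r\}$ and $\B=\B_1$. We write $H(\Omega)$
for the set of holomorphic mappings from a domain $\Omega\subset X$ into $X$. By
the inverse mapping theorem, $\phi\in H(\Omega)$ is biholomorphic onto an open
set if and only if it is injective and every $D\phi(z)$ is invertible in
$L(X)$. A Schwarz mapping is a $\phi\in H(\B)$ with $\|\phi(z)\|\le\|z\|$. We
often use Cauchy's estimate: if $\|\phi\|\le M$ on $\B_R$, then
$\|D\phi\|\le M/(R-r)$ on $\B_r$ for $r<R$ (see \cite{Mu}).

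Integrals are Bochner integrals. A Lebesgue point of a locally integrable
$X$-valued function $\psi$ is a point $t$ such that
\[
\lim_{\delta\to0^+}\frac1{2\delta}\int_{t-\delta}^{t+\delta}
\|\psi(\tau)-\psi(t)\|\,d\tau=0.
\]
Almost every $t$ is a Lebesgue point, and there the indefinite integral of
$\psi$ has derivative $\psi(t)$. Conversely, a locally absolutely continuous
curve which is differentiable almost everywhere is an indefinite integral of
its derivative. Both facts hold in every Banach space \cite[Chapter III]{HP}.

For $z\in X$ put $T(z)=\{\ell\in X^*:\|\ell\|=1,\ \ell(z)=\|z\|\}$. If a curve
$w$ and its norm are both differentiable at an interior point $t$, then
\begin{equation}\label{kato}
\frac{d}{dt}\|w(t)\|=\Re\,\ell(w'(t)),\qquad \ell\in T(w(t)),
\end{equation}
because $\|w(\tau)\|-\Re\,\ell(w(\tau))$ has a minimum at $\tau=t$
(cf.\ \cite[Lemma 1.3]{Ka}).

For $A\in L(X)$, with spectrum $\sigma(A)$, put
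\[
m=m(A)=\inf\{\Re\,\ell(Au):\|u\|=1,\ \ell\in T(u)\},\qquad
k_+(A)=\max_{\lambda\in\sigma(A)}\Re\lambda.
\]
Applying \eqref{kato} to $w(t)=e^{-tA}u$ gives $\|e^{-tA}\|\le e^{-mt}$ for
$t\ge0$. If $k_+(A)<2m$, the spectral radius formula for $e^A$ provides
$\kappa<2m$ and $C>0$ such that
\begin{equation}\label{exp}
\|e^{tA}\|\le Ce^{\kappa t},\qquad t\ge0.
\end{equation}
In this case $1\le Ce^{(\kappa-m)t}$ for all $t\ge0$. Hence $m\le\kappa<2m$,
and so $m>0$.

Let $\mathcal N(\B)$ be the set of $h\in H(\B)$ such that $h(0)=0$ and
$\Re\,\ell(h(z))>0$ for all $z\in\B\setminus\{0\}$ and $\ell\in T(z)$.

\begin{definition}[cf.\ \cite{GHKK23}]
(i) A mapping $h:\B\times[0,\infty)\to X$ is a \emph{Herglotz vector field} if
$h_t=h(\cdot,t)\in\mathcal N(\B)$ for a.e.\ $t$, and $h(z,\cdot)$ is strongly
measurable for each $z$.

(ii) A family $g_t=g(\cdot,t)\in H(\B)$, $t\ge0$, with $g_t(0)=0$ is a
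\emph{subordination chain} if $g_s=g_t\circ v_{s,t}$ for $s\le t$, with Schwarz
mappings $v_{s,t}$ (the \emph{transition mappings}). The chain is
\emph{biholomorphic} if every $g_t$ is, and \emph{$A$-normalized} if
$Dg_t(0)=e^{tA}$.

(iii) A family $g_t\in H(\B)$, $t\geq0$, with $g_t(0)=0$ is a \emph{solution}
of \eqref{PDE} if, for each $z$, the curve $g(z,\cdot)$ is locally absolutely
continuous and satisfies \eqref{PDE} outside a null set. It is a \emph{standard
solution} if one null set serves for all $z\in\B$.
\end{definition}

By the facts recalled above, the condition on $g(z,\cdot)$ in the definition of
a solution is equivalent to
\begin{equation}\label{integrated}
g_t(z)-g_s(z)=\int_s^tDg_\tau(z)h_\tau(z)\,d\tau,\qquad s\le t.
\end{equation}

\begin{lemma}[Harris \cite{Ha}]\label{harris}
If $P:X\to X$ is a continuous homogeneous polynomial of degree $k\ge2$, then
\[
\sup_{\|u\|=1}\|P(u)\|\le k^{k/(k-1)}
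\sup\{|\ell(P(u))|:\|u\|=1,\ \ell\in T(u)\}.
\]
\end{lemma}

The next estimates, and their proof, are well known (cf.\ \cite{BES},
\cite{GHK02}, \cite{GHKK13}, \cite{Gu}).

\begin{lemma}\label{estimates}
Let $h\in\mathcal N(\B)$, $Dh(0)=A$ and $m=m(A)>0$. Then
\begin{equation}\label{harnack}
\Re\,\ell(h(z))\ge m\|z\|\frac{1-\|z\|}{1+\|z\|},\qquad z\in\B,\ \ell\in T(z).
\end{equation}
For each $r\in(0,1)$ there is $K_r>0$, depending only on $r$ and $A$, such that
\begin{equation}\label{K}
\|h(z)\|\le K_r,\quad \|Dh(z)\|\le K_r,\quad \|h(z)-Az\|\le K_r\|z\|^2,
\qquad z\in\B_r.
\end{equation}
\end{lemma}

\begin{proof}
Let $h(z)=Az+\sum_{k\ge2}P_k(z)$ be the homogeneous expansion. For $\|u\|=1$
and $\ell\in T(u)$, the function
\[
p(\zeta)=\frac{\ell(h(\zeta u))}{\zeta}
=\ell(Au)+\sum_{k\ge2}\ell(P_k(u))\zeta^{k-1},\qquad|\zeta|<1,
\]
has positive real part, since $(|\zeta|/\zeta)\ell\in T(\zeta u)$ for
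$\zeta\neq0$. Also $m\le\Re p(0)\le\|A\|$. Harnack's inequality gives
\eqref{harnack}, and Carath\'eodory's coefficient inequality gives
$|\ell(P_k(u))|\le2\|A\|$. Since $k^{k/(k-1)}\le2k$, Lemma \ref{harris} yields
$\|h(z)-Az\|\le4\|A\|\sum_{k\ge2}k\|z\|^k$. This bound and Cauchy's estimate
imply \eqref{K}.
\end{proof}

We also need the usual quantitative form of the inverse mapping theorem.

\begin{lemma}\label{inverse}
If $\phi\in H(\B_r)$, $\phi(0)=0$ and $\|D\phi-I\|\le1/2$ on $\B_r$, then
$\phi$ is biholomorphic and $\phi(\B_r)\supset\B_{r/2}$.
\end{lemma}

\begin{proof}
Each $D\phi(z)$ is invertible, and $\phi$ is injective because $\id-\phi$ is
$\frac12$-Lipschitz. For $\|y\|<r/2$, the contraction $z\mapsto y+z-\phi(z)$
maps $\{\|z\|\le2\|y\|\}$ into itself, and its fixed point solves $\phi(z)=y$.
\end{proof}

\section{Schwarz mappings on the unit ball of a complex Banach space}

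In this section $X$ is an arbitrary complex Banach space, $m=m(A)>0$, and $h$
is a Herglotz vector field with $Dh(0,t)=A$. On the null set where
$h_t\notin\mathcal N(\B)$ we replace $h_t$ by $A$. This affects none of our
assertions, and makes Lemma \ref{estimates} available for every $t$.

If $w$ is a continuous curve in $\B$, then $\tau\mapsto h_\tau(w(\tau))$ is
locally bounded by \eqref{K}. It is strongly measurable, as one sees on
approximating $w$ by step functions. So the locally absolutely continuous
solutions of \eqref{ODE} are exactly the continuous solutions of
\begin{equation}\label{IE}
v_{s,t}(z)=z-\int_s^th_\tau(v_{s,\tau}(z))\,d\tau,\qquad t\ge s.
\end{equation}
We first solve this equation (cf.\ \cite[Theorem 2.1]{Pf74},
\cite[Theorem 3.1]{GHKK13}, \cite[Proposition 4.4]{GHKK23}).

\begin{proposition}\label{flow}
For $z\in\B$ and $s\ge0$, equation \eqref{IE} has a unique continuous solution
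in $\B$. The $v_{s,t}$ are biholomorphic Schwarz mappings,
$v_{s,u}=v_{t,u}\circ v_{s,t}$ for $s\le t\le u$, and
\begin{equation}\label{decay}
\frac{\|v_{s,t}(z)\|}{(1-\|v_{s,t}(z)\|)^2}
\le e^{-m(t-s)}\frac{\|z\|}{(1-\|z\|)^2}.
\end{equation}
For $z\in\B_r$, the curve $t\mapsto v_{s,t}(z)$ is $K_r$-Lipschitz, and
\begin{equation}\label{euler}
\Big\|v_{s,t}(z)-z+\int_s^th_\tau(z)\,d\tau\Big\|\le K_r^2(t-s)^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $x(t)$ be the norm of a solution on some interval starting at $s$. It is
locally Lipschitz, and $x'\le-mx(1-x)/(1+x)$ a.e.\ by \eqref{kato} and
\eqref{harnack}. Hence $e^{mt}x/(1-x)^2$ is nonincreasing. This gives
\eqref{decay}, and shows that a solution starting in $\B_r$ stays in $\B_r$.
There $h_\tau$ is bounded by $K_r$ and is $K_r$-Lipschitz. The Lipschitz bound
in $t$ and \eqref{euler} now follow from \eqref{IE}, and uniqueness follows
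from Gronwall's inequality.

For existence, fix $r<R<1$ and put $\delta=(R-r)/K_R$. On
$\B_r\times[s,s+\delta]$ define
\[
w_0(z,t)=z,\qquad w_{n+1}(z,t)=z-\int_s^th_\tau(w_n(z,\tau))\,d\tau.
\]
By induction, $w_n$ is continuous in $t$, satisfies
$\|w_n(z,t)\|\le\|z\|+R-r<R$, and is holomorphic in $z$. For the last point,
the integrands are holomorphic and bounded by $K_R$. By Cauchy's estimate their
first order Taylor remainders at $z$ are $O(\|\Delta z\|^2)$ uniformly in
$\tau$, so we may differentiate under the integral sign. The iteration
contracts the supremum norm by the factor $K_R\delta<1$. Hence $w_n$ converges
uniformly to a solution which is holomorphic in $z$. This solution stays in
$\B_r$, so we can continue it indefinitely in steps of the same length
$\delta$. As $r$ is arbitrary, we obtain Schwarz mappings $v_{s,t}$ on $\B$ for
all $t\ge s$. Uniqueness gives $v_{s,u}=v_{t,u}\circ v_{s,t}$.

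Finally, $\|v_{s,t}-\id\|\le K_R(t-s)$ on $\B_R$, so
$\|Dv_{s,t}-I\|\le(t-s)/\delta$ on $\B_r$. By Lemma \ref{inverse}, $v_{s,t}$
maps $\B_r$ biholomorphically into itself when $t-s\le\delta/2$. Every
$v_{s,t}$ is a finite composition of such mappings. It is therefore
biholomorphic on each $\B_r$, and hence on $\B$.
\end{proof}

The following proposition is the heart of the paper.

\begin{proposition}\label{equivalence}
Let $0<\rho<1$, and let $g_t\in H(\B)$, $0\le t\le T$, be uniformly bounded on
$\B_\rho$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $g_s(z)=g_t(v_{s,t}(z))$ for all $z\in\B_\rho$ and $0\le s\le t\le T$;
\item[(b)] \eqref{integrated} holds for all $z\in\B_\rho$ and $0\le s\le t\le T$.
\end{enumerate}
If they hold, then $g_t(z)$ and $Dg_t(z)$ are Lipschitz in $t$, uniformly on
$\B_r$ for each $r<\rho$.
\end{proposition}

\begin{proof}
All $O$-terms below are uniform for $0\le s\le t\le T$ and $z\in\B_r$, for each
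fixed $r<\rho$. By Cauchy's estimate, $Dg_t(z)$ and $D^2g_t(z)$ are $O(1)$.
Either condition implies
\[
g_t(z)-g_s(z)=O(t-s).
\]
Indeed, in case (a) the left side equals $g_t(z)-g_t(v_{s,t}(z))$, and in case
(b) it is the integral of a bounded function. Cauchy's estimate then gives
$Dg_t(z)-Dg_s(z)=O(t-s)$. So in either case the integral in \eqref{integrated}
exists, and Taylor's formula and \eqref{euler} yield
\begin{align}
g_t(v_{s,t}(z))
&=g_t(z)-Dg_t(z)\int_s^th_\tau(z)\,d\tau+O((t-s)^2)\notag\\
&=g_t(z)-\int_s^tDg_\tau(z)h_\tau(z)\,d\tau+O((t-s)^2).\label{key}
\end{align}

A curve whose increments are $O((t-s)^2)$ has derivative zero everywhere, and
is constant. If (a) holds, then by \eqref{key} this applies to
\[
t\mapsto g_t(z)-\int_0^tDg_\tau(z)h_\tau(z)\,d\tau,
\]
and (b) follows. If (b) holds, then \eqref{key} reads
$g_t(v_{s,t}(z))-g_s(z)=O((t-s)^2)$. Replace $z$ by $v_{\sigma,s}(z)\in\B_r$,
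where $\sigma\le s$. We find that $t\mapsto g_t(v_{\sigma,t}(z))$ has
increments $O((t-s)^2)$ on $[\sigma,T]$, and (a) follows.
\end{proof}

\section{$A$-normalized subordination chains on the unit ball of a complex
Banach space}

We keep the setting of the previous section, and assume from now on that
$k_+(A)<2m(A)$. Together with Proposition \ref{flow}, the next theorem proves
Theorem \ref{main} (i) in every complex Banach space. It also shows that $f$
solves the PDE.

\begin{theorem}\label{existence}
The limit $f_s=\lim_{t\to\infty}e^{tA}v_{s,t}$ exists uniformly on each $\B_r$,
$r<1$, and there are constants $M_r$ such that
\begin{equation}\label{normal}
\|e^{-sA}f_s(z)-z\|\le M_r\|z\|^2,\qquad z\in\B_r,\ s\ge0.
\end{equation}
The family $f_t$ is an $A$-normalized biholomorphic subordination chain with
transition mappings $v_{s,t}$, and $\bigcup_{t\ge0}f_t(\B)=X$. It is a solution
of \eqref{PDE}, and $f_t(z)$ and $Df_t(z)$ are locally Lipschitz in $t$,
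uniformly on each $\B_r$.
\end{theorem}

\begin{proof}
Variation of constants in \eqref{ODE} gives
\[
e^{(t-s)A}v_{s,t}(z)
=z-\int_s^te^{(\tau-s)A}\big[h_\tau(v_{s,\tau}(z))-Av_{s,\tau}(z)\big]\,d\tau.
\]
For $z\in\B_r$, estimates \eqref{exp}, \eqref{K} and \eqref{decay} bound the
norm of the integrand by
\[
CK_r(1-r)^{-4}e^{-(2m-\kappa)(\tau-s)}\|z\|^2.
\]
Since $\kappa<2m$, the limit exists uniformly on $\B_r$ and satisfies
\eqref{normal}. Hence $f_s\in H(\B)$, $f_s(0)=0$ and $Df_s(0)=e^{sA}$. Letting
$u\to\infty$ in $e^{uA}v_{s,u}=e^{uA}v_{t,u}\circ v_{s,t}$, we get
$f_s=f_t\circ v_{s,t}$. By \eqref{normal}, Proposition \ref{equivalence}
applies to $f$ for all $\rho<1$ and $T>0$. Thus $f$ satisfies
\eqref{integrated} on $\B$ and has the stated Lipschitz properties.

By \eqref{normal} and Cauchy's estimate, there is $\varepsilon\in(0,1)$ such
that $\|e^{-tA}Df_t-I\|\le1/2$ on $\B_\varepsilon$ for all $t\ge0$. By Lemma
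\ref{inverse}, $f_t$ is biholomorphic on $\B_\varepsilon$ and
$f_t(\B)\supset e^{tA}\B_{\varepsilon/2}$. Since $\|e^{-tA}\|\to0$, these sets
cover $X$. Given $s\ge0$ and $r<1$, use \eqref{decay} to choose $t$ with
$v_{s,t}(\B_r)\subset\B_\varepsilon$. Then $f_s=f_t\circ v_{s,t}$ is
biholomorphic on $\B_r$. As $r$ is arbitrary, $f_s$ is biholomorphic on $\B$.
\end{proof}

The other implication of Proposition \ref{equivalence} gives Theorem
\ref{main} (iii). It also gives the form of the remaining solutions
(cf.\ \cite[Theorem 3.1]{DGHK}, \cite[Theorem 4.7]{GHKK23}).

\begin{theorem}\label{uniqueness}
Let $g$ be a solution of \eqref{PDE}. Suppose that for each $T>0$ there is
$\rho\in(0,1)$ such that $g$ is bounded on $\B_\rho\times[0,T]$. Then
$g_s=g_t\circ v_{s,t}$ on $\B$ for $s\le t$, and the following statements hold.
\begin{enumerate}
\item[(i)] If $Dg_t(0)=e^{tA}$ for $t\geq0$, and $\|e^{-tA}g_t(z)\|\le M$ on
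$\B_\rho\times[0,\infty)$ for some $\rho\in(0,1)$ and $M>0$, then $g=f$.
\item[(ii)] There is $\Phi\in H(X)$ such that $g_t=\Phi\circ f_t$ for all
$t\ge0$. If every $g_t$ is biholomorphic, then $\Phi$ maps $X$
biholomorphically onto $\bigcup_{t\ge0}g_t(\B)$.
\end{enumerate}
\end{theorem}

Note that the bound in (i) implies the boundedness hypothesis of the theorem.

\begin{proof}
By Proposition \ref{equivalence}, $g_s=g_t\circ v_{s,t}$ near the origin, and
hence on $\B$ by the identity theorem.

(i) On $\B_\rho$ the mapping $e^{-tA}g_t-\id$ is bounded by $M+1$, and it
vanishes at $0$ together with its derivative. By the Schwarz lemma,
$\|e^{-tA}g_t(w)-w\|\le(M+1)\rho^{-2}\|w\|^2$ for $w\in\B_\rho$. Fix $z\in\B$
and $s\ge0$. For large $t$ we may take $w=v_{s,t}(z)$, and then \eqref{exp} and
\eqref{decay} give
\[
\|g_s(z)-e^{tA}v_{s,t}(z)\|
\le(M+1)\rho^{-2}\|e^{tA}\|\,\|v_{s,t}(z)\|^2=O(e^{(\kappa-2m)t}).
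\]
Letting $t\to\infty$, we obtain $g_s(z)=f_s(z)$.

(ii) The domains $f_t(\B)$ increase to $X$. The holomorphic mappings
$g_t\circ f_t^{-1}$ on them extend one another, because $f$ and $g$ have the
same transition mappings. They define $\Phi$. If every $g_t$ is biholomorphic,
then $\Phi$ is biholomorphic on each $f_t(\B)$, and hence on $X$.
\end{proof}

\section{Existence of standard solutions on a separable complex Banach space}

It remains to choose the exceptional set independently of $z$. The following
theorem completes the proof of Theorem \ref{main}, without reflexivity.

\begin{theorem}\label{standard}
Let $X$ be a separable complex Banach space, and let $A$, $h$, $v$ and $f$ be
as in Theorem \ref{existence}. There is a null set $E\subset[0,\infty)$ such
that, for all $t\notin E$, $z\in\B$ and $s\in[0,t]$,
\[
\frac{\partial f}{\partial t}(z,t)=Df(z,t)h(z,t),\qquad
\frac{\partial v}{\partial t}(z,s,t)=-h(v(z,s,t),t),
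\]
the last derivative being one-sided if $s=t$. In particular, $f$ is a standard
solution of \eqref{PDE}.
\end{theorem}

\begin{proof}
Take a dense sequence $(z_j)$ in $\B$. Let $E$ be a null set, containing $0$,
outside which every $t$ is a Lebesgue point of all the functions
$h(z_j,\cdot)$. Fix $t\notin E$. For $z,z_j\in\B_r$, \eqref{K} gives
\[
\limsup_{\delta\to0^+}\frac1{2\delta}\int_{t-\delta}^{t+\delta}
\|h_\tau(z)-h_t(z)\|\,d\tau\le2K_r\|z-z_j\|.
\]
So $t$ is a Lebesgue point of $h(z,\cdot)$ for every $z\in\B$. Since
$Df_\tau(z)$ is norm continuous in $\tau$, it is also a Lebesgue point of
$\tau\mapsto Df_\tau(z)h_\tau(z)$. Differentiating \eqref{integrated}, with
$g=f$, gives the first equation. For $z\in\B_r$, the integrand in \eqref{IE}
differs from $h_\tau(v_{s,t}(z))$ by at most $K_r^2|\tau-t|$. As $t$ is a
Lebesgue point of $h(v_{s,t}(z),\cdot)$, the second equation follows.
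\end{proof}

Separability cannot be omitted from this theorem, even in a Hilbert space.

\begin{example}\label{example}
Let $X$ be a Hilbert space with orthonormal basis
$(e_\alpha)_{\alpha\in[0,\infty)}$. For $z=\sum_\alpha z_\alpha e_\alpha\in\B$
put
\[
h(z,t)=z+\sum_{\alpha\le t}z_\alpha^2e_\alpha .
\]
Then $h_t$ is holomorphic, and
$\Re\langle h(z,t),z\rangle\ge\|z\|^2-\|z\|^3>0$ for $z\ne0$. Each
$h(z,\cdot)$ is a uniform limit of step functions. So $h$ is a Herglotz vector
field with $A=I$, and $k_+(A)=m(A)=1$. Let $f$ be the chain of Theorem
\ref{existence}.

Fix $t>0$ and take $z=e_t/2$. Then $h(z,\tau)=z$ for $\tau<t$, and
$h(z,\tau)=3z/2$ for $\tau\ge t$. By \eqref{integrated}, the left and right
derivatives of $f(z,\cdot)$ at $t$ are $Df_t(z)z$ and $\frac32Df_t(z)z$. They
differ, since $Df_t(z)$ is invertible. Thus for every $t>0$ there is a point
$z$ at which $\partial f/\partial t$ does not exist. Hence $f$ is not a
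standard solution, and the second assertion of Conjecture \ref{conj} fails in
this space.
\end{example}

\end{document}
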